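# Lowest Thermal Fluctuation of a Pendulum Damped by a Passive Coil Circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the off-resonant thermal fluctuation of a pendulum can be when coil-magnet actuators damp it to a given quality factor through an arbitrary passive circuit. A resistor gives the measured $f^{-2}$ amplitude spectrum. We prove that the coil resistance prevents any passive circuit from giving a spectrum steeper than $f^{-3}$, and we obtain the smallest coefficient in closed form. A series LC load is optimal up to exactly $3/2$ times the short-circuit quality factor. Beyond that value, finite circuits approach the optimum but never reach it. We also derive a finite-band limit, which is sharp for weak damping, and a limit at each frequency for lossy inductors. The work is theoretical.

*Introduction.*—
A suspended mirror in a gravitational wave (GW) detector should settle quickly after a disturbance and stay quiet in the observation band. The fluctuation-dissipation theorem (FDT) [1] puts these requirements in conflict, since a damper is also a source of thermal force.

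Agatsuma *et al.* [2] measured this noise from 20 Hz to 400 Hz in the CLIO interferometer by closing the actuator coils through resistors. Their spectra followed the viscous law $G=4k_BT\omega_0/(mQ\omega^4)$. Eddy-current noise has since been measured in a torsion pendulum [3].

Several ways around this law are known. Hennig *et al.* [4] switched the coils off during observation, which also removes the damping. Enomoto [5] analyzed the subtraction of a recorded thermal force, which needs an extra sensor. Gras *et al.* [6] used passive resonant dampers to keep mirror losses away from the GW band. Resonant coil shunts are established in vibration control, where the components of chosen circuits have been optimized [7]. To our knowledge, the lowest noise allowed by *all* passive circuits has not been found.

With a lossless coil, a filter between the coil and a resistor could make the noise fall as any power of frequency. A real coil has a resistance that cannot be placed behind the filter. This confines the circuit response to a disk in the complex plane, as in broadband matching [8] and self-powered vibration control [9]. The resulting problem belongs to constrained Hardy-space approximation [10], and in this case it can be solved explicitly.

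This Letter gives that solution. It replaces the viscous law by the exact optimal relation between damping and high-frequency noise. We then treat finite bands and lossy inductors, and evaluate the limits for CLIO.

*Theoretical background.*—
As in Ref. [2], a mirror of mass $m$ and pendulum frequency $\omega_0$ faces $N$ coils, each with coupling $\alpha$ and resistance $r$. Other modes and losses are neglected. Shorted coils give the damping rate $\gamma=N\alpha^2/(mr)$ and the quality factor $Q_s=\omega_0/\gamma$.

We connect the coils to any linear, time-invariant, passive network, with everything at temperature $T$. In lower bounds, the coil inductance counts as part of the network. In constructions it is neglected, as in Ref. [2].

Let $Y(s)$ be the admittance matrix seen by the induced voltages. The absorbed power is at least the Joule heat in the coils, so $Y+Y^\dagger\ge2rY^\dagger Y$ for $\operatorname{Re}s>0$. Let $y$ be $r/N$ times the sum of the entries of $Y$. The Cauchy–Schwarz inequality gives $\operatorname{Re}y\ge|y|^2$.

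Hence $y=1/(1+z)$, where $z$ is positive real: it is analytic with nonnegative real part in the right half-plane, and real for $s>0$. Every such $z$ is obtained by loading each coil with the impedance $rz$.

Put $p=s+\omega_0^2/s$, so that $p(i\omega)=iX$ with $X=\omega-\omega_0^2/\omega$. After a kick to unit velocity, the velocity $v(t)$ has the Laplace transform

$$M=\frac1{p+\gamma y}=\frac1p-\frac{\gamma u}{p^2},\qquad u=\frac1{1+z+\gamma/p}.\tag{1}$$

The function $u$ also satisfies $\operatorname{Re}u\ge|u|^2$. By the FDT, the one-sided displacement spectrum is $4k_BT\operatorname{Re}M/(m\omega^2)$, that is,

$$G=G_0\operatorname{Re}u(i\omega),\qquad G_0=\frac{4k_BT\gamma}{m(\omega^2-\omega_0^2)^2}.\tag{2}$$

Since the decay need not be exponential, we define the ring-down time and quality factor by

$$\tau=2\int_0^\infty v^2dt=\frac1\pi\int_{-\infty}^\infty|M(i\omega)|^2d\omega,\qquad Q=\omega_0\tau.\tag{3}$$

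The time $\tau$ also sets the mean-square velocity under a white disturbing force. A purely resistive circuit of total resistance $R$ has $Q/Q_s=R/r$ and $G\simeq G_0Q_s/Q$ off resonance. This is the law verified in Ref. [2].

We use two standard facts about the Hardy space $H^2$ of the right half-plane [11].

* A product of two $H^2$ functions has zero integral along the imaginary axis.
* A finite sum of bounded analytic functions times integer powers of the variable is in $H^2$ if its boundary values are square integrable. It is bounded if they are bounded (Smirnov's theorem).

Statements about boundary values are meant almost everywhere.

We first remove $\omega_0$ from the problem. With $s'=\omega_0^2/s$, define

$$\tilde f(p)=\frac{sf(s)-s'f(s')}{s-s'}.\tag{4}$$

This expression is symmetric in $s$ and $s'$, so it is analytic for $\operatorname{Re}p>0$. It is bounded when $f$ is bounded. On the axis it averages $f$ over the two frequencies with the same $X$. The weights are $d\omega/dX=\omega^2/(\omega^2+\omega_0^2)$, and they sum to one. If $f$ is positive real with bounded real part, Poisson's formula gives

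$$f(s)=\frac2\pi\int_0^\infty\frac{s\operatorname{Re}f(i\omega)}{s^2+\omega^2}d\omega,\qquad
\tilde f(p)=\frac2\pi\int_0^\infty\frac{p\operatorname{Re}f(i\omega)}{p^2+X^2}d\omega.\tag{5}$$

Set $\xi=p/\gamma$ and write $\langle f\rangle=\pi^{-1}\int_{-\infty}^\infty f(ix)\,dx$. We call a positive-real function $U(\xi)$ *admissible* if

$$D=\operatorname{Re}U-|U|^2\ge0,\qquad \mu=\frac1\xi-\frac U{\xi^2}\in H^2.$$

For such a function define

$$q[U]=\langle|\mu|^2\rangle,\qquad k[U]=\langle\operatorname{Re}U\rangle=\lim_{\xi\to+\infty}\xi U(\xi).$$

The last equality follows from Poisson's formula, and the value may be infinite.

Every circuit with finite $Q$ gives an admissible $U(\xi)=\tilde u(\gamma\xi)$. Indeed, the average (4) preserves the disk $\operatorname{Re}u\ge|u|^2$ and does not increase the integral (3). Smirnov's theorem then applies to $\tilde M=1/p-\gamma\tilde u/p^2$. Thus

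$$q[U]\le Q/Q_s,\qquad \gamma k[U]=\lim_{s\to+\infty}su(s).\tag{6}$$

Conversely, let $U$ be admissible. Since $\mu\in H^2$, we have $U/\xi=1-\xi\mu\to1$ as $\xi\to+0$. The positive-real function $1/U-1$ therefore contains the term $1/\xi$, and removing it leaves a passive load,

$$z=\frac1U-1-\frac1\xi.\tag{7}$$

This load has $u=U(p/\gamma)$ and $Q/Q_s=q[U]$.

*Circuit setup.*—
We now construct the loads that minimize $k$ at given $q$. They have the form

$$U_*=\frac{1-S}2,\qquad S=\frac PW.\tag{8}$$

Here $P(\xi)$ is a real quadratic with constant term 1 and leading coefficient $d>0$. The function $W$ is the minimum-phase (outer) function with $|W|=\max(1,|P|)$ on the axis. We normalize so that $S=1-2\xi+O(\xi^2)$.

For the first family, take $P=1-\xi+d\xi^2$ with $0<d\le1/2$. Then $|P|^2=1+(1-2d)x^2+d^2x^4\ge1$, so $W=1+\xi+d\xi^2$. It follows that $U_*=\xi/W$ and $\mu_*=(1+d\xi)/W$, whence

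$$q=1+d,\qquad k=1/d.\tag{9}$$

The load $z=d\xi$ is an inductor $L=rd/\gamma$ in series with a capacitor $1/(L\omega_0^2)$.

For the second family, take $0<\psi\le\pi$ and put

$$c=-\sqrt2\cos\psi,\qquad h=\sqrt2\sin\psi,\qquad P=1-c\lambda+\lambda^2,\qquad\lambda=\xi/a.$$

The scale $a$ is fixed below, and $d=a^{-2}$. At $\lambda=it$ we have $|P|^2=n(t)=1-h^2t^2+t^4$, which is below one for $0<|t|<h$. Therefore

$$W=(1+|c|\lambda+\lambda^2)\exp\left[-\frac1{2\pi}\int_{-h}^h\frac{\ln n(t)}{\lambda-it}dt\right].\tag{10}$$

Because $\ln|W|$ is Lipschitz on the axis, $W$ is continuous and nonzero up to the axis. It extends analytically through zero by reflection, with $W(0)=1$. At infinity it has a Laurent expansion beginning with $d\xi^2$.

Matching $S=1-2\xi+\cdots$ at zero and $S=1-2k/\xi+\cdots$ at infinity gives

$$2a=c+|c|-\frac1\pi\int_0^h\frac{\ln n}{t^2}dt,\qquad
\frac{2k}a=c+|c|-\frac1\pi\int_0^h\ln n\,dt.$$

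Let $\sinh\eta=\sin\psi$, $b=\sqrt2\cosh\eta$, and $I_\pm=\int_0^h(1\pm t^2)\,dt/n$. For $c\ne0$, integration by parts yields

$$-\int_0^h\frac{\ln n}{t^2}dt=b^2I_--c^2I_+,\qquad
-\int_0^h\ln n\,dt=4h-b^2I_--c^2I_+.$$

The substitutions $t\mp1/t$ give $I_+=2\min(\psi,\pi-\psi)/|c|$ and $I_-=2\eta/b$. Including $c=0$ by continuity, we obtain $a=\sqrt2A/\pi$ and $k=2AB/\pi^2$, where

$$A=\eta\cosh\eta-\psi\cos\psi,\qquad B=2\sin\psi-\eta\cosh\eta-\psi\cos\psi.\tag{11}$$

Both functions vanish at $\psi=0$. Their derivatives are

$$A',B'=\sin\psi\left(\psi\pm\frac{\eta\cos\psi}{\cosh\eta}\right),\tag{12}$$

which are positive on $(0,\pi)$ because $\eta<\psi$. Hence $a>0$, and $k$ increases from 0 to 2. At $\psi=\pi$ we recover the first family with $d=1/2$.

In both families $|S|\le1$ and $|\mu_*|\le\mathrm{const}/(1+|\xi|)$, so $U_*$ is admissible.

To prove optimality, let $U$ be admissible and put $\delta=U-U_*$. On the axis,

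$$|\mu|^2-|\mu_*|^2=\frac{|\delta|^2+2\operatorname{Re}[\delta(\bar U_*+\xi)]}{x^4},\qquad
D-D_*=\operatorname{Re}(\delta\bar S)-|\delta|^2.$$

For any weight $w\ge0$ with $wD_*=0$, these identities combine to give

$$|\mu|^2-|\mu_*|^2=\frac{(1+w)|\delta|^2+wD}{x^4}+\operatorname{Re}(\delta F),\qquad
F=\frac{1+2\xi-(1+w)\bar S}{\xi^4}.\tag{13}$$

Choose $w=|W|^2-1$. This is allowed because $D_*=(1-|S|^2)/4$ vanishes wherever $w>0$. Then $(1+w)\bar S=W(\xi)P(-\xi)$, so $F$ extends analytically to the half-plane.

Near zero, $W(\xi)P(-\xi)=P(\xi)P(-\xi)/S=1+2\xi+O(\xi^2)$, and hence $F=O(\xi^{-2})$. At infinity, $F=-d^2+O(1/\xi)$.

Suppose $k[U]<\infty$. Then $\delta\in H^2$, because $|U|^2\le\operatorname{Re}U$. Also $\delta/\xi^2=\mu_*-\mu\in H^2$. Thus $\delta(F+d^2)$ is the product of the $H^2$ functions $\delta(1+1/\xi)^2$ and $(F+d^2)\xi^2/(1+\xi)^2$, and its integral vanishes. Integrating Eq. (13) gives

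$$q[U]-q[U_*]+d^2\big(k[U]-k[U_*]\big)=\left\langle\frac{|W|^2|\delta|^2+wD}{x^4}\right\rangle\ge0.\tag{14}$$

Consequently $q[U]\le q[U_*]$ implies $k[U]\ge k[U_*]$, with equality only for $U=U_*$.

It remains to evaluate $q$ in the second family. Applying Eq. (14) to two neighboring members, in both orders, gives

$$q'=-d^2k'=-\frac{\pi^2(AB)'}{2A^4}.$$

Equation (12) implies $B'=A'\sin^2\psi-A\sin\psi\cos\psi$. With this identity, differentiation verifies that the solution with $q(\pi)=3/2$ is

$$q(\psi)=\frac43+\frac{\pi^2(B+2A\sin^2\psi)}{6A^3}.\tag{15}$$

For small $\psi$, $A\sim2\psi^3/3$ and $B\sim4\psi^5/15$. Thus $q(\psi)$ decreases from infinity to $3/2$, and the two families cover every $q>1$. The minimum of $k$ is the continuous function

$$K(q)=\begin{cases}1/(q-1),&1<q\le3/2,\\[2pt] 2AB/\pi^2\ \text{ at }q(\psi)=q,&q>3/2.\end{cases}\tag{16}$$

For large $q$, $K\sim36\pi^2/(125q^2)$.

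*Results and discussion.*—
Our main result is the following limit.

**(I) High frequencies.** *Let $q>1$. Every passive circuit with $Q\le qQ_s$ satisfies*

$$\boxed{\ \limsup_{\omega\to\infty}\ \omega^6G(\omega)\ \ge\ \frac{4k_BT}{m}\,\gamma^3K(q)^2.\ }\tag{17}$$

*The load given by Eqs. (7) and (8) attains equality. For $q>3/2$, finite circuits come arbitrarily close to equality, but none attains it.*

To prove this, let $\ell=\limsup\omega|u(i\omega)|$. Since $G\ge G_0|u|^2$, it suffices to show that $\ell\ge\gamma K$. If $\ell$ is finite, $su(s)$ is bounded by Smirnov's theorem, and its Poisson integral gives $\lim_{s\to+\infty}su(s)\le\ell$. Equations (6) and (14) then give $\ell\ge\gamma K$. Equality holds for $U_*$, because $\operatorname{Re}U_*=|U_*|^2\sim K^2/x^2$ at large $x$.

A finite circuit gives a rational $U$, and equality would force $U=U_*$. For $q>3/2$, however, $|S|=1$ on a half-line but not on the whole axis, so $U_*$ is not rational.

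To approach equality, put $V=\xi/(1+\xi)^2$, which is admissible with $D=|V|^2$ on the axis. Write

$$U_*=\frac{\xi}{1+\xi+\xi^2/K}+V^2f.$$

The function $f$ is analytic, and continuous on the closed half-plane including infinity. For small $e>0$, it can be approximated within $e/2$ by a real polynomial in $(1-\xi)/(1+\xi)$. Make this replacement in $(1-e)U_*+eV$.

Before the replacement, $D\ge e|V|^2$ by concavity, and the replacement lowers $D$ by at most $e|V|^2$. The result is therefore rational and admissible. Its values of $q$ and $\lim x^2\operatorname{Re}U$ differ from those of $U_*$ by $O(e)$. Its load (7) is realized by a finite RLC network [12]. Starting from a slightly smaller $q$ completes the proof.

Cooling the load cannot beat Eq. (17). By the Cauchy–Schwarz inequality, the Johnson noise of the coils alone gives a force spectrum of at least $4k_BTm\gamma|y|^2$. This already implies $G\ge G_0|u|^2$.

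We can compare the optimum with the usual tuned series RLC shunt. If its total resistance is $\nu r$, rescaling Eq. (9) gives $q=\nu+1/(\nu k)$ with $k=r/(\gamma L)$. Its noise coefficient, in place of $K^2$, is

$$\nu k^2=\frac1{\nu(q-\nu)^2}\ge\frac{27}{4q^3}.$$

Since $K^2\simeq8.08/q^4$ for large $q$, the optimum improves on the best such shunt by a factor of about $0.84q$ in noise power.

A circuit could try to evade Eq. (17) by moving noise above the observation band. To see how much this gains, fix $\omega_0<\Omega_1<\Omega_2$ and let $\varepsilon$ be the supremum of $\sqrt{G/G_0}$ on $[\Omega_1,\Omega_2]$.

**(II) Finite band.** *As $\gamma\to0$ with $q$, $\omega_0$ and the band fixed, the infimum over passive circuits with $Q\le qQ_s$ is*

$$\inf\varepsilon=[1+o(1)]\,\gamma K(q)\Delta,\qquad
\Delta=\frac{\Omega_1\Omega_2(\Omega_2-\Omega_1)}{(\Omega_1^2-\omega_0^2)(\Omega_2^2-\omega_0^2)}.\tag{18}$$

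*Without taking a limit, if $q<3/2$ and $\gamma/\sqrt{3-2q}\le\sigma<2\omega_0$, every such circuit satisfies*

$$\frac{\varepsilon}{1-\varepsilon}\ge\frac{[1-\sigma^2/(4\omega_0^2)]\tanh J}{1+\gamma/\sigma+(q-1)\sigma/\gamma},\qquad
J=\int_{\Omega_1}^{\Omega_2}\frac{\sigma\,d\omega}{\sigma^2+X^2}.\tag{19}$$

For the lower bound in Eq. (18), consider a sequence of circuits with $\gamma\to0$ and $\varepsilon=O(\gamma)$. Along a subsequence, the bounded functions $U$ converge locally uniformly. The limit $U_\infty$ is admissible with $q[U_\infty]\le q$, so $k[U_\infty]\ge K$.

Let $I$ be a fixed small interval around $\omega_0$. For fixed $\xi>0$, Eq. (5) gives

$$\xi U(\xi)\le\frac2{\pi\gamma}\int_I\operatorname{Re}u\,d\omega+O(\gamma),$$

because $X^{-2}$ is integrable outside $I$. Letting $\gamma\to0$ and then $\xi\to\infty$, we find

$$\liminf\frac2{\pi\gamma}\int_I\operatorname{Re}u\,d\omega\ge K.\tag{20}$$

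Split the Poisson integral of $u$ into the contribution of the band and the rest. The first part has $H^2$ norm $O(\varepsilon^2)$. In any two fixed small intervals just inside the band edges, we can therefore choose points $\omega_1<\omega_2$ where this part is $O(\varepsilon^2)$ and $|u|\le\varepsilon$. Subtracting the values of $\operatorname{Im}u/\omega$ at these points gives

$$[\varepsilon+O(\varepsilon^2)]\left(\frac1{\omega_1}+\frac1{\omega_2}\right)\ge
\frac2\pi\int_{\rm outside}\frac{(\omega_2^2-\omega_1^2)\operatorname{Re}u(it)}{(t^2-\omega_1^2)(t^2-\omega_2^2)}dt.$$

The kernel is positive on both sides of the band. Keeping only $I$, using Eq. (20), and shrinking the three intervals yields $\liminf\varepsilon/\gamma\ge K\Delta$.

For the upper bound, put a capacitor across the optimal load, so that

$$\frac1z\to\frac1z+\gamma gs,\qquad g=K\,\frac{1/X(\Omega_1)+1/X(\Omega_2)}{\Omega_1+\Omega_2}.$$

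This changes $y$ by at most $\gamma g|s|\le\gamma g(\omega_0+\gamma|\xi|)$. Since $\gamma|M|=|\mu_*|\le\mathrm{const}/(1+|\xi|)$, it multiplies $M$ by $1+O(\gamma)$ uniformly. The small change in $Q$ is absorbed by starting from a slightly smaller $q$.

For small $\gamma$ the load is lossless in the band. There $\operatorname{Re}u=|u|^2$ and $u=i\gamma(g\omega-K/X)+O(\gamma^2)$. The factor $g\omega-K/X$ increases from $-K\Delta$ to $K\Delta$ across the band, which proves Eq. (18).

For Eq. (19), use the first family, where $D_*=0$ on the whole axis. In Eq. (13) choose

$$1+w=\frac{|W|^2}{1+x^2/\xi_0^2},\qquad\xi_0=\sigma/\gamma.$$

The condition on $\sigma$ ensures $w\ge0$. Now $F=[1+2\xi-W^2/(1-\xi^2/\xi_0^2)]/\xi^4$ is $O(\xi^{-2})$ at zero and at infinity, and $(\xi_0-\xi)\delta F\in H^2$. Cauchy's formula gives

$$0\ge q[U]-q\ge\langle\delta F\rangle=-W(\xi_0)^2\delta(\xi_0)/\xi_0^3.$$

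Hence $\delta(\xi_0)\ge0$, or

$$\tilde u(\sigma)\ge E\equiv[1+\gamma/\sigma+(q-1)\sigma/\gamma]^{-1}.\tag{21}$$

We transfer this bound to the band by composing positive-real functions, a device from the theory of sum rules [13]. For $0<\varepsilon<1$, set

$$\zeta=\frac1u-1,\qquad\rho=\frac{\sqrt{1-\varepsilon^2}}\varepsilon,\qquad H=\arctan\frac\zeta\rho.$$

Then $H$ is positive real with $\operatorname{Re}H\le\pi/2$. In the band, $\operatorname{Re}u\le\varepsilon^2$ reads $|\zeta|^2-\rho^2\ge(\rho^2-1)\operatorname{Re}\zeta$. Because $\cot(2\operatorname{Re}H)=(\rho^2-|\zeta|^2)/(2\rho\operatorname{Re}\zeta)$, this implies $\operatorname{Re}H\ge\arccos\varepsilon$. Equation (5) gives $\tilde H(\sigma)\ge\chi J$, where $\chi=(2/\pi)\arccos\varepsilon$.

At $p=\sigma<2\omega_0$ we have $s'=\bar s$. Equation (4) then gives $|f(s)|\ge\beta\tilde f(\sigma)$ for $f=u$ and $f=H$, with $\beta^2=1-\sigma^2/(4\omega_0^2)$. Using $|\tan H|\ge\tanh|H|$ and the concavity of $\tanh$,

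$$\frac1{\beta E}\ge\frac1{|u(s)|}\ge|\zeta(s)|\ge\rho\tanh(\beta\chi J)\ge\rho\beta\chi\tanh J.$$

Finally, $\rho\chi\ge(1-\varepsilon)/\varepsilon$, since $\tan(\phi/2)\le2\phi/\pi$ for $\phi=\arccos\varepsilon$. This proves Eq. (19).

The optimal loads use large lossless inductors. We therefore also consider identical finite loads made of resistors, capacitors, ideal transformers and lossy inductors. Each inductor $L_j$ has a series resistance $R_j\ge L_j/\theta$. Here we specify the damping by the loss at resonance, $q_0=1/\operatorname{Re}y(i\omega_0)$. For a tuned series circuit, $q_0$ differs from $Q/Q_s$ by at most $\gamma\theta$.

**(III) Lossy inductors.** *At every $\omega>\omega_0$, the thermal force amplitude relative to that of shorted coils satisfies*

$$\sqrt{\operatorname{Re}y}\ge\frac{\omega}{\omega+(q_0-1)\omega_0+\Lambda\sqrt{q_0-1}},\qquad
\Lambda=(\omega-\omega_0)\sqrt{1+\theta^2(\omega+\omega_0)^2}.\tag{22}$$

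Let $I_j$ and $I_j^0$ be the branch currents for unit terminal current at $\omega$ and $\omega_0$, and let $z_0=z(i\omega_0)$. By Tellegen's theorem [14], $rz=\sum_jZ_j(i\omega)I_jI_j^0$ and $rz_0=\sum_jZ_j(i\omega_0)I_jI_j^0$. The capacitors cancel in

$$r(\omega z-\omega_0z_0)=(\omega-\omega_0)\sum_j[R_j+i(\omega+\omega_0)L_j]I_jI_j^0.$$

Since $\sum_jR_j|I_j|^2=r\operatorname{Re}z$, and likewise at $\omega_0$, the Cauchy–Schwarz inequality gives

$$\omega|1+z|\le\omega_0|1+z_0|+\omega-\omega_0+\Lambda\sqrt{\operatorname{Re}z\,\operatorname{Re}z_0}.$$

The definition of $q_0$ implies $|1+z_0|\le q_0$, and so $\operatorname{Re}z_0\le q_0-1$. Dividing by $\sqrt{1+\operatorname{Re}z}\ge1$ proves Eq. (22).

A tuned series load with $L=\theta(q_0-1)r$ has $\operatorname{Re}y=q_0/[q_0^2+\theta^2(q_0-1)^2X^2]$. At high frequency, its amplitude exceeds this bound by only the factor $\sqrt{q_0/(q_0-1)}$.

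For CLIO [2], $m=1.8$ kg, $\omega_0/2\pi=0.8$ Hz, $N=2$, $\alpha=6.9\times10^{-3}$ N/A and $T=300$ K. Taking the "Short" resistance $r=0.72\ \Omega$ gives $\gamma=7.3\times10^{-5}\ \mathrm{s^{-1}}$.

For $q=1.4$ and the band from 20 Hz to 400 Hz, the leading term of Eq. (18) is $1.39\times10^{-6}$. The exact inequality (19), with $\sigma=0.2\ \mathrm{s^{-1}}$, gives $\varepsilon\ge1.38\times10^{-6}$. This optimum needs a lossless inductor of about 4 kH, so it is a limit of principle.

A more practical case is the "2ohm" setting, with total resistance $2.77\ \Omega$ and $Q=2.6\times10^5$. Its thermal noise at 100 Hz was $1.1\times10^{-18}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$. Assume $\theta=0.1$ s, and replace the added resistor by an inductor of about 0.2 H with the same resistance, tuned by a series capacitor of about 0.19 F.

The predicted circuit noise is then $2.3\times10^{-20}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$, about 46 times lower at the same $Q$. By Eq. (22), no load built from such components can go below $1.9\times10^{-20}\ \mathrm{m}/\sqrt{\mathrm{Hz}}$. Wire and mirror noise must be added to these figures.

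*Summary.*—
We found the exact lowest high-frequency thermal fluctuation of a coil-damped pendulum over all passive circuits, at every quality factor above the short-circuit value. The amplitude falls as $f^{-3}$, with the coefficient given by Eqs. (16) and (17). The same function $K(q)$ sets the limit in a finite band for weak damping. With lossy inductors, the tuned series circuit in the CLIO example is within 20% of the lowest possible amplitude at 100 Hz. These predictions have not been measured, and they could be tested by switching loads as in Ref. [2].
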